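# How Many Users Does Random Beamforming Need? The Millimeter-Wave MISO Downlink with Any Number of Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study opportunistic beamforming with $M$ antennas, $K$ users and $L$ randomly directed paths per user. For all $M,K,L$, we determine the sum rate of randomly-directional beamforming (RDB) within a factor depending only on the transmit power. We also show that no channel-independent beams do better by more than such a factor. As a consequence, the sum rate is at least linear in $M$ if and only if
$$\log\big(1+K\min\{1,L/M\}\big)=\Omega\Big(\min\Big\{L,\sqrt{L\log(1+M^2/L)}\Big\}\Big).$$
For $\log M\ll L\ll M^2$, we find the exact leading constant and prove that RDB is asymptotically optimal among channel-independent beams. Earlier sufficient conditions required $\log K$ to grow linearly in $L$.

## I. Introduction

*Motivation:* A base station (BS) can avoid learning channel vectors by fixing its beams in advance and giving each beam to the user who receives it best [5], [6]. In independent Rayleigh fading, this needs exponentially many users before the sum rate is linear in $M$ [5]. Lee, Sung and Seo [1] showed that with a single propagation path, almost linearly many users give an almost linear sum rate. Their journal paper [2] states linear scaling for $K$ linear in $M$. More general channels were left open in [1]. We ask how many users are necessary and sufficient with $L$ paths, and whether other beams could reduce that number.

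*Channel model and earlier work:* We use the uniform random multipath model of Lee, Sung and Kountouris [3], [4]. For $L=1$ it is the line-of-sight model of [1]. The papers [3], [4] are the closest to ours. They give a sufficient number of users of the form $K=Me^{cL}$, which is exponential in $M$ at $L=M$. We show that this exponent has the right order only when $L=O(\log M)$. For larger $L$, the best users have several paths inside one beam, and far fewer users suffice. The underlying effect, that a fluctuating number of scatterers gives a tail heavier than Rayleigh, is classical in scattering theory [7].

*Summary of Results:*

1) For $L=1$ and $S,K\le M$, the rate of each of $S$ beams has order $\log(1+K/\sqrt{SM})$. It equals twice this quantity up to a bounded error (Theorem 1). This sharpens Theorems 1, 2 and 4 of [1] and corrects their upper bounds below the transition point.

2) For all $M,K,L$, one explicit expression gives the order of both the RDB sum rate and the best sum rate of channel-independent beams (Theorem 2). It yields the criterion in the abstract (Corollary 1).

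3) For $\log M\ll L\ll M^2$ and power $P$, the least number of users giving sum rate $rM$ satisfies
$$\log K\sim\sqrt{2(1+1/P)(e^r-1)\,L\log(M^2/L)},\tag{1}$$
both for RDB and for the best beams (Theorem 3).

4) We also find the limiting rate per antenna of RDB for $L=O(\log M)$ and for $L\gg M^2$ (Theorems 4 and 5). When $L\to\infty$, we find that of the best beams as well. For $L=O(\log M)$, unequal beam powers can be strictly better than equal ones.

*Notations and Organization:* Logarithms are natural, $\iota=\sqrt{-1}$, and $\|\cdot\|$ is the Euclidean or operator norm. We write $a\sim b$ for $a/b\to1$ and $a\ll b$ for $a/b\to0$. We write $a\asymp b$ if $a/b$ lies between positive constants depending only on $P$. Sections II and III give the model and the scheme. Section IV treats one path, Section V treats any number of paths, and Section VI concludes.

## II. System Model and Preliminaries

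User $k$ receives $\mathbf h_k^H\mathbf x+n_k$, where $n_k\sim\mathcal{CN}(0,1)$ and $\mathbb E\|\mathbf x\|^2\le P$. The power $P>0$ is fixed throughout.

### A. Channel Model

Let $\mathbf a(\theta)=M^{-1/2}[1,e^{-\iota\pi\theta},\dots,e^{-\iota\pi(M-1)\theta}]^T$, with directions taken modulo 2. Put $\lambda=L/M$. The channels are independent copies of
$$\mathbf h=\lambda^{-1/2}\mathbf A\boldsymbol\alpha,\qquad \mathbf A=[\mathbf a_1,\dots,\mathbf a_L],\qquad \mathbf a_i=\mathbf a(\theta_i).$$
Here the $\theta_i\sim\mathrm{Unif}[-1,1]$ and $\boldsymbol\alpha\sim\mathcal{CN}(\mathbf 0,\mathbf I_L)$ are all independent. Note that $\|\mathbf a_i\|=1$ and $\mathbb E\,\mathbf a_i\mathbf a_i^H=\mathbf I/M$.

The beam pattern is $F_M(t)=|\mathbf a(\theta+t)^H\mathbf a(\theta)|=|\sin(\pi Mt/2)|/(M|\sin(\pi t/2)|)$. For $0<|t|\le1$,
$$\frac{2|\sin(\pi Mt/2)|}{\pi M|t|}\le F_M(t)\le\frac1{M|t|}.\tag{2}$$

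### B. Review of Opportunistic Random Beamforming

The BS fixes nonzero beams $\mathbf v_1,\dots,\mathbf v_S$ whose covariance $\mathbf Q=\sum_b\mathbf v_b\mathbf v_b^H$ has trace at most $P$. As in [1, Sec. V-B], each beam serves the user with the largest signal-to-interference-plus-noise ratio (SINR) on it. The sum rate is
$$\mathcal R=\sum_{b=1}^S\mathbb E\log\Big(1+\max_k\mathrm{SINR}_b(\mathbf h_k)\Big),\qquad \mathrm{SINR}_b(\mathbf h)=\frac{|\mathbf h^H\mathbf v_b|^2}{1+\sum_{b'\ne b}|\mathbf h^H\mathbf v_{b'}|^2}.$$
Let $\mathcal R^*$ be the supremum of $\mathcal R$ over all $S$ and all such beams. The beams may be non-orthogonal, have unequal powers, and outnumber the antennas. By conditioning, $\mathcal R^*$ also bounds the rate of random beams drawn independently of the channels.

## III. Randomly-Directional Beamforming in Multipath Channels

RDB [1] uses $\mathbf v_b=\sqrt{P/S}\,\mathbf a(\vartheta_b)$, where $\vartheta_b=\vartheta+2(b-1)/S$. Its sum rate $\mathcal R(S)$ does not depend on the offset $\vartheta$. For $S=M$ the vectors $\mathbf w_b=\mathbf a(\vartheta_b)$ form an orthonormal basis, and we write $\mathcal R_D=\mathcal R(M)$.

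Our results are expressed through
$$T=\log\big(1+K\min\{1,\lambda\}\big),\quad \eta=\log\Big(1+\frac T\lambda\Big),\quad J=\min\Big\{L,\,1+\frac T\eta\Big\},\quad x=\frac{JT}L.$$
Since $T/\eta\ge\lambda$, we have $\max\{1,\lambda\}\le J\le L$ and $x\le T$. Also $K\ge e^T-1$.

The following informal picture explains these quantities. For $j\gg\lambda$, a user has $j$ paths in a given beam with probability roughly $(\lambda/j)^j$. These paths then give a gain above $yM$ with probability roughly $e^{-yL/j}$. One therefore needs
$$\log K\approx j\log(j/\lambda)+yL/j.$$
The choice $j=1$ gives an exponent linear in $L$, while optimizing over $j$ gives a square root. The best $j$ has order $J$, and the resulting gain has order $Mx$.

## IV. Analysis of the RDB Rate: The Single Path Case

**Theorem 1.** *Let $L=1$, $1\le S,K\le M$ and $\omega=K/\sqrt{SM}$. Let the path gains be either $\mathcal{CN}(0,1)$ or of modulus one. Then*
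$$\mathcal R(S)/S\asymp\log(1+\omega),\qquad \mathcal R(S)/S=2\log(1+\omega)+O(1),$$
*with constants depending only on $P$.*

*Proof.* Fix a beam and let $X$ be the largest SINR on it. The circular distance $t$ from a user's direction to the beam is uniform on $[0,1]$. By (2), that user's SINR is at most $P|\alpha|^2/(SMt^2)$. Hence $\Pr\{X>s\}\le\omega\sqrt{P/s}$, and
$$\mathbb E\log(1+X)=\int_0^\infty\frac{\Pr\{X>s\}}{1+s}\,ds\le\min\big\{\pi\omega\sqrt P,\ \log(1+P\omega^2)+2\big\}.$$

For $1/M\le d\le1/S$, the event $\{t\le d,\ |\sin(\pi Mt/2)|\ge\frac12,\ |\alpha|\ge1\}$ has probability at least $2\lfloor Md\rfloor/(3eM)\ge d/9$. On this event the other beams lie at distances at least $(2i-1)/S$, with at most two beams for each $i\ge1$. By (2), the interference is at most $3P|\alpha|^2S/M$ and the signal is at least $P|\alpha|^2/(\pi^2SMd^2)$. With $c_0=P/(\pi^2(1+3P))<1$, we obtain
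$$\Pr\{X<c_0/(SMd^2)\}\le e^{-Kd/9}.$$

Taking $d=(SM)^{-1/2}$ gives $\mathbb E\log(1+X)\ge(1-e^{-\omega/9})\log(1+c_0)$. If $\omega\ge1$, taking $d=v/K$ gives $\Pr\{1+X<c_0\omega^2/v^2\}\le e^{-v/9}$ for $1\le v\le\omega$. For $v>\omega$ this event is empty. Therefore
$$\mathbb E\log(1+X)\ge\log(c_0\omega^2)-\int_1^\infty\frac{2e^{-v/9}}v\,dv.$$
These bounds give both claims. ∎

Let $K=M^q$ and $S=M^\ell$. Theorem 4 of [1] places the per-beam rate between $\log(1+M^{2q-1-\ell\mp\epsilon})$, for unit gains and $\ell<q<1$. When $2q-1-\ell>0$, Theorem 1 replaces the error $\epsilon\log M$ by $O(1)$ and allows fading.

When $2q-1-\ell<0$, the rate has order $M^{(2q-1-\ell)/2}$. The upper bound of [1, Theorem 4] therefore fails in this range, as does that of [1, Theorem 1] for $q<1/2$. The proof there discards a term $O(M^{-\epsilon/2}\log M)$, which is not negligible when the rate tends to zero. The location of the transition point is unaffected.

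## V. Analysis of the RDB Rate: The Multiple Path Case

### A. The Sum Rate for All $M$, $K$ and $L$

The first lemma reduces arbitrary beams to single directions. Its last step is the determinant chain rule familiar from successive decoding [8].

**Lemma 1.** *Given beams with covariance $\mathbf Q$ and a number $u>0$, there are deterministic unit vectors $\mathbf z_b$ and matrices $\mathbf 0\preceq\mathbf Q_b\preceq\mathbf Q$, with $\operatorname{rank}(\mathbf Q-\mathbf Q_b)\le2$, such that*
$$\mathcal R\le\big(\max_b\mathbb EW_b\big)\log\det(\mathbf I+u\mathbf Q),$$
*where*
$$W_b=\max\Big\{1,\max_k\frac{U_b(\mathbf h_k)}u\Big\},\qquad U_b(\mathbf h)=\frac{|\mathbf z_b^H\mathbf h|^2}{1+\mathbf h^H\mathbf Q_b\mathbf h}.$$

*Proof.* Put $\mathbf Q'=\mathbf Q-\mathbf v_b\mathbf v_b^H$, $\mathbf z=(u^{-1}\mathbf I+\mathbf Q')^{-1}\mathbf v_b$ and $\mathbf z_b=\mathbf z/\|\mathbf z\|$. Let $\mathbf g=\mathbf Q'\mathbf z/\sqrt{\mathbf z^H\mathbf Q'\mathbf z}$, with $\mathbf g=\mathbf 0$ if $\mathbf Q'\mathbf z=\mathbf 0$. By the Cauchy–Schwarz inequality, $\mathbf Q_b:=\mathbf Q'-\mathbf g\mathbf g^H\succeq\mathbf 0$.

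Set $\gamma_b=\mathbf v_b^H\mathbf z=\|\mathbf z\|^2/u+\mathbf z^H\mathbf Q'\mathbf z$. Since $\mathbf v_b=\mathbf z/u+\mathbf Q'\mathbf z$, the same inequality gives
$$\mathrm{SINR}_b(\mathbf h)\le\gamma_b\,\frac{|\mathbf z_b^H\mathbf h|^2/u+|\mathbf g^H\mathbf h|^2}{1+\mathbf h^H\mathbf Q_b\mathbf h+|\mathbf g^H\mathbf h|^2}\le\gamma_b\max\{1,U_b(\mathbf h)/u\}.$$
As $W_b\ge1$, we have $\log(1+\gamma_bW_b)\le W_b\log(1+\gamma_b)$. Finally,
$$1+\gamma_b\le1+u\mathbf v_b^H\Big(\mathbf I+u\sum_{b'<b}\mathbf v_{b'}\mathbf v_{b'}^H\Big)^{-1}\mathbf v_b,$$
and the product of the right sides over $b$ is $\det(\mathbf I+u\mathbf Q)$. ∎

For a fixed unit vector $\mathbf z$, write $\xi_i=|\mathbf z^H\mathbf a_i|^2$ and $V=\sum_i\xi_i$. The $\xi_i$ are i.i.d., lie in $[0,1]$ and have mean $1/M$. Given $\mathbf A$, the variable $\lambda|\mathbf z^H\mathbf h|^2$ is exponential with mean $V$.

**Lemma 2.** *For every unit vector $\mathbf z$,*
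$$K\,\mathbb E\big[V\mathbf 1\{V>1+2T/\eta\}\big]\le J\min\{1,T\},\qquad \mathbb E\max_k|\mathbf z^H\mathbf h_k|^2\le4Mx.$$

*Proof.* By convexity, $\mathbb Ee^{\eta V}\le\exp(\lambda(e^\eta-1))=e^T$. Thus $\Pr\{V>2T/\eta\}\le e^{-T}$. Since $\xi_1\le1$ and $\xi_1$ is independent of $V-\xi_1$,
$$\mathbb E\big[V\mathbf 1\{V>1+2T/\eta\}\big]\le L\,\mathbb E\big[\xi_1\mathbf 1\{V-\xi_1>2T/\eta\}\big]\le\lambda e^{-T}.$$
The first claim follows from $K\lambda e^{-T}=\max\{1,\lambda\}(1-e^{-T})\le J\min\{1,T\}$.

Now put $v=\min\{L,1+2T/\eta\}\le2J$. Bound the maximum by a threshold plus the sum of the excesses over it, and split according to whether $V\le v$:
$$\lambda\,\mathbb E\max_k|\mathbf z^H\mathbf h_k|^2\le vT+K\,\mathbb E\big[Ve^{-vT/V}\big]\le vT+2K\lambda e^{-T}\le4JT.\qquad∎$$

For achievability, fix one of the $M$ directions $\vartheta_b$ and a number $0<\delta<1$. Let $N$ count a user's paths within distance $\delta/M$ of $\vartheta_b$. Then $N$ is binomial with mean $\lambda\delta$, and
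$$\Pr\{N\ge\lceil\lambda\delta/2\rceil\}\ge\frac{\delta\min\{1,\lambda\}}8,\qquad \Pr\{N\ge j\}\ge\Big(1+\frac{2j}{\lambda\delta}\Big)^{-j}\quad(1\le j\le L).\tag{3}$$
The first bound follows from the Paley–Zygmund inequality. For the second, form $j$ disjoint groups of $\lfloor L/j\rfloor\ge L/(2j)$ paths. Require a hit in every group, and use $1-e^{-a}\ge a/(1+a)$.

**Lemma 3.** *Use the $M$ beams $\sqrt{f_b/M}\,\mathbf w_b$ with $0\le f_b\le\bar f$, and put $\varphi(\theta)=\sum_bf_b|\mathbf w_b^H\mathbf a(\theta)|^2$. Let $j\ge1$, $y>0$ and $\delta(1+y\bar f)<1$, and set $\rho=y/(j(1-\delta-\delta y\bar f))$. On the event $\{N\ge j\}$,*
$$\Pr\{\mathrm{SINR}_b(\mathbf h)\ge f_by\mid\mathbf A\}\ge\tfrac12e^{-\rho L}\prod_{i=1}^L(1+\rho\varphi(\theta_i))^{-1}.$$
*For equal powers $f_b=\bar f=P$, the right side is at least $\frac12e^{-\rho(1+P)L}$.*

*Proof.* Let $\boldsymbol\Pi=\mathbf I-\mathbf w_b\mathbf w_b^H$ and $\mathbf D=\sum_{b'\ne b}f_{b'}\mathbf w_{b'}\mathbf w_{b'}^H\preceq\bar f\boldsymbol\Pi$. Then
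$$\mathrm{SINR}_b(\mathbf h)=\frac{f_b|\mathbf w_b^H\mathbf A\boldsymbol\alpha|^2}{L+\|\mathbf D^{1/2}\mathbf A\boldsymbol\alpha\|^2}.$$
Condition on $\mathbf A$ and choose a set $I$ of $j$ paths counted by $N$. For $i\in I$, compare $\mathbf a_i$ with the multiple of $\mathbf w_b$ that has the same phase at the array centre. This gives
$$\|\boldsymbol\Pi\mathbf a_i\|^2\le\frac1M\sum_{n=0}^{M-1}\Big(n-\frac{M-1}2\Big)^2\frac{\pi^2\delta^2}{M^2}\le\delta^2.$$
Let $\mathbf e$ be the unit vector supported on $I$ with entries proportional to $\mathbf a_i^H\mathbf w_b$. Then $|\mathbf w_b^H\mathbf A\mathbf e|^2\ge j(1-\delta^2)$ and $\|\mathbf D^{1/2}\mathbf A\mathbf e\|^2\le\bar fj\delta^2$.

Write $\boldsymbol\alpha=\zeta\mathbf e+\boldsymbol\alpha'$, where $\zeta\sim\mathcal{CN}(0,1)$ is independent of $\boldsymbol\alpha'\sim\mathcal{CN}(\mathbf 0,\mathbf I-\mathbf e\mathbf e^H)$. Put $Z=\|\mathbf D^{1/2}\mathbf A\boldsymbol\alpha'\|^2$. The inequality $(a+a')^2\le(1+1/\delta)a^2+(1+\delta)a'^2$ gives
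$$\|\mathbf D^{1/2}\mathbf A\boldsymbol\alpha\|^2\le(1+\delta)(\bar fj\delta|\zeta|^2+Z).$$
Given $|\zeta|$ and $\boldsymbol\alpha'$, the phase of $\zeta$ is uniform. Hence $|\mathbf w_b^H\mathbf A\boldsymbol\alpha|^2\ge j(1-\delta^2)|\zeta|^2$ with conditional probability at least $1/2$. In that case, $|\zeta|^2\ge\rho(L+Z)$ implies $\mathrm{SINR}_b\ge f_by$.

The required probability is thus at least
$$\tfrac12e^{-\rho L}\,\mathbb E[e^{-\rho Z}\mid\mathbf A]\ge\tfrac12e^{-\rho L}\det(\mathbf I+\rho\mathbf A^H\mathbf D\mathbf A)^{-1}.$$
Hadamard's inequality and $\mathbf a_i^H\mathbf D\mathbf a_i\le\varphi(\theta_i)$ finish the proof. ∎

**Theorem 2.** *For all integers $M,K,L\ge1$ and all $P>0$,*
$$2^{-16}\frac P{1+P}\,M\log(1+x)\ \le\ \mathcal R_D\ \le\ \mathcal R^*\ \le\ 2M\log(1+4Px).$$
*In particular, $\mathcal R_D\asymp\mathcal R^*\asymp M\log(1+x)$.*

*Proof.* For the upper bound, take $u=4Mx$ in Lemma 1. Lemma 2 gives $\mathbb EW_b\le2$, and concavity gives $\log\det(\mathbf I+u\mathbf Q)\le M\log(1+uP/M)$.

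For the lower bound, take $\delta=\frac12(1+x)^{-1/2}\ge\frac12e^{-T/2}$. We claim that some integer $1\le j\le L$ satisfies
$$j\ge\delta J/6,\qquad K\Pr\{N\ge j\}\ge(e^T-1)e^{-T/2}/16.\tag{4}$$

Suppose first that $\eta\ge1$ and $\delta T/(2\eta)\ge1$. Take $j=\min\{L,\lfloor\delta T/(2\eta)\rfloor\}$. Here $T/\eta\ge4$, so $j\ge\delta J/5$. The second bound in (3) gives $\Pr\{N\ge j\}\ge e^{-j\eta}\ge e^{-T/2}$.

Otherwise take $j=\lceil\lambda\delta/2\rceil$. The first bound in (3) gives the probability estimate. If $\eta<1$, then $T/\eta=\lambda(e^\eta-1)/\eta\le2\lambda$, so $\delta J\le3\delta\max\{1,\lambda\}\le6j$. If $\delta T/(2\eta)<1$, then $\delta J\le3$. This proves (4).

Now set $t=\frac12\max\{1,T\}$ and $y=\delta Jt/(24(1+P)L)$. Then $\delta yP\le1/4$, so in Lemma 3 we have $\rho\le4y/j\le t/((1+P)L)$. Hence
$$K\Pr\{\mathrm{SINR}_b\ge Py\}\ge(e^T-1)e^{-T/2-t}/32\ge\min\{1,T\}/64.$$
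Some user therefore reaches $Py$ with probability at least $\min\{1,T\}/128$.

Write $Py=aJ\max\{1,T\}/L$ with $a=P\delta/(48(1+P))$. When $T<1$, use $\log(1+s)\ge s/2$ on $[0,1]$. In both cases we get
$$\mathcal R_D\ge\frac M{256}\log(1+ax)\ge\frac M{256}\cdot\frac P{96(1+P)}\log\Big(1+\frac x{\sqrt{1+x}}\Big).$$
Finally, $1+x/\sqrt{1+x}\ge\sqrt{1+x}$. ∎

**Corollary 1.** *Let $\tau=\min\{L,\sqrt{L\log(1+M^2/L)}\}$. Along any sequence of $(M,K,L)$,*
$$\mathcal R_D=\Omega(M)\iff\mathcal R^*=\Omega(M)\iff T=\Omega(\tau).$$

*Proof.* We have $x=\min\{T,\ T/L+\psi(T)\}$, where $\psi(T)=T^2/(L\log(1+T/\lambda))$. The function $\psi(T)/T$ increases and $\psi(T)/T^2$ decreases.

Put $m=M^2/L$ and $\tau_0=\sqrt{L\log(1+m)}$, so that $\tau_0/\lambda=\sqrt{m\log(1+m)}$. From $m/(1+m)\le\log(1+m)\le m$ we get $\sqrt{1+m}\le1+\tau_0/\lambda\le1+m$. Hence $1\le\psi(\tau_0)\le2$, and $a^2\le\psi(a\tau_0)\le2a$ for $0<a\le1$.

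Since $\tau\ge\sqrt{\log2}$, it follows that $a^2/2\le x\le3a$ when $T=a\tau$. As $x$ increases with $T$, Theorem 2 gives the claim. ∎

As $M\to\infty$, the criterion reads as follows.

| Number of paths | Necessary and sufficient for rate $\Omega(M)$ |
|---|---|
| $L=O(1)$ | $K=\Omega(M)$ |
| $1\ll L=O(\log M)$ | $\log(K/M)=\Omega(L)$ |
| $\log M\ll L\ll M^2$ | $\log K=\Omega\big(\sqrt{L\log(M^2/L)}\big)$ |
| $L=\Omega(M^2)$ | $\log K=\Omega(M)$ |

Thus $L=M$ requires only $\exp(\Theta(\sqrt{M\log M}))$ users. The exponential requirement of Rayleigh fading begins at $L$ of order $M^2$.

The necessary condition also extends to beam selection. Suppose the BS knows all channels and chooses beams and powers using a fixed codebook of $C$ unit vectors. Its sum rate is at most $P\,\mathbb E\max_{k,\mathbf z}|\mathbf z^H\mathbf h_k|^2$, with $\mathbf z$ ranging over the codebook. The proof of Lemma 2 does not use independence of the terms in the maximum, so it applies with $KC$ in place of $K$. For $L\gg\log M$, a codebook of polynomial size therefore does not change the order of the required $\log K$.

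### B. The Leading Constant

All limits in this subsection are taken as $M\to\infty$.

**Theorem 3.** *Suppose that $\eta\to\infty$, $T/\eta\to\infty$ and $x$ stays bounded. Then*
$$\mathcal R_D\sim\mathcal R^*\sim M\log\Big(1+\frac{Px}{4(1+P)}\Big).$$
*In particular, if $\log M\ll L\ll M^2$ and $\log K\sim a\sqrt{L\log(M^2/L)}$ for a fixed $a>0$, then*
$$\lim\frac{\mathcal R_D}M=\lim\frac{\mathcal R^*}M=\log\Big(1+\frac{a^2P}{2(1+P)}\Big).$$

*Proof.* See Appendix B. ∎

Both rates increase with $K$, so (1) follows.

With logarithmically many paths, the optimal number of paths in a beam stays bounded, and a user can also benefit from unusually weak interference. For a random variable $g\ge0$ taking finitely many values, define
$$\Psi(g)=\frac{\mathbb Eg}P-\log\mathbb E\frac1{1+g}.$$

**Theorem 4.** *Let $L\to\infty$, $(\log M)/L\to\kappa\in(0,\infty]$ and $\log(K/M)/L\to c\in(0,\infty)$. Put $c_1=c$ and $c_j=c-(j-1)\kappa$ for integers $j\ge2$. Then*
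$$\frac{\mathcal R^*}M\to\max_{j:\,c_j>0}\ \sup_{g:\,\Psi(g)\le c_j}\mathbb E\log(1+jg),\qquad \frac{\mathcal R_D}M\to\max_{j:\,c_j>0}\log(1+jg_j),$$
*where $g_j>0$ solves $g_j/P+\log(1+g_j)=c_j$. The first limit is approached by the beams $\mathbf w_b$ with powers that are constant on angular sectors.*

*Proof.* See Appendix C. ∎

These two limits can differ by an arbitrarily large factor. For $\kappa=\infty$, the second is at most $c$ for every $P$. Now let $g=cP/(2p)$ with probability $p=1-e^{-c/2}$, and $g=0$ otherwise. Then $\Psi(g)\le c$, so the first limit is at least $p\log(1+cP/(2p))$, which is unbounded in $P$.

**Theorem 5.** *(a) Let $L$ be fixed and $K/M\to c\in(0,\infty)$. Then*
$$\frac{\mathcal R_D}M\to\int_0^\infty\frac{1-e^{-c\Gamma(s)}}{1+s}\,ds,\qquad \Gamma(s)=L\int e^{-L\rho_s(t)/P}(1+\rho_s(t))^{1-L}\,dt.$$
*Here $\rho_s(t)=s/((1+s)\operatorname{sinc}^2t-s)$ and $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$. The last integral is over those $t$ for which the denominator of $\rho_s(t)$ is positive.*

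*(b) Let $L\gg M^2$ and $(\log K)/M\to c\in(0,\infty)$. Then $\mathcal R_D/M$ and $\mathcal R^*/M$ both tend to $\log(1+g)$, where $g/P+\log(1+g)=c$.*

*Proof.* See Appendix D. ∎

The value in (b) is the one given by the Rayleigh SINR distribution of [5].

### C. Performance Comparison: The Fractional Rate Order

The fractional rate order of [1] is $\lim\log\mathcal R/\log M$. Let $K=M^q$ and $L=M^\beta$, with $q>0$ and $\beta\ge0$. If $KL\le M$, then $T\asymp K\lambda$ and $J\asymp1$, so Theorem 2 gives $\mathcal R_D\asymp K$. Otherwise $T=M^{o(1)}$ and $J=\max\{1,\lambda\}M^{o(1)}$. Hence both $\mathcal R_D$ and $\mathcal R^*$ have fractional rate order
$$\min\{q,\ \max\{1-\beta,0\}\}.$$
For one path and $q<1$ this equals $q$. The best order reported in [1] is $\max\{2q-1,0\}$. In particular, serving many users outperforms serving a single user for every $q>0$, including $q<1/2$.

## VI. Conclusion

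For any numbers of antennas, users and paths, $M$ equi-spaced beams are within a constant factor of the best channel-independent beams at fixed power. Corollary 1 characterizes when their sum rate is at least linear in $M$. For $\log M\ll L\ll M^2$ they are asymptotically optimal, and (1) gives the required number of users. In the linear regime, two leading constants remain undetermined here: that for $L$ of exact order $M^2$, and that of $\mathcal R^*$ for bounded $L$. Theorem 2 gives the order in both cases.

## Appendix A: Two Estimates for the Sharp Converse

Given $y>0$, put $u=My$ and $Y=u\lambda=yL$. Fix a pair $(\mathbf z_b,\mathbf Q_b)$ from Lemma 1, define $\xi_i$ and $V$ using $\mathbf z_b$, and let
$$\mathcal E=\mathbb E\big[(U_b(\mathbf h)/u-1)^+\mid\mathbf A\big].$$
We have $\mathbb EW_b\le1+K\,\mathbb E\mathcal E$. In each converse below, we choose $y$ as a function of $\mathbf Q$ and show that $K\,\mathbb E\mathcal E\to0$ uniformly over all beam sets and all $b$. Lemma 1 then gives
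$$\mathcal R\le(1+o(1))\log\det(\mathbf I+u\mathbf Q).\tag{5}$$

We also use a consequence of eigenvalue interlacing. Let $\mathbf 0\preceq\mathbf B'\preceq\mathbf B$ with $\operatorname{rank}(\mathbf B-\mathbf B')\le k$, and let $\phi$ be nondecreasing with $\phi(0)=0$. Then
$$\operatorname{tr}\phi(\mathbf B')\ge\operatorname{tr}\phi(\mathbf B)-k\,\phi(\|\mathbf B\|).\tag{6}$$

**Lemma 4.** *We have $\mathcal E\le(V/Y)e^{-Y/V}\le1/y$. If $\sigma>0$ and $\sigma V<1$, then also*
$$\mathcal E\le\frac{e^{-\sigma Y}}{\sigma Y(1-\sigma V)\det(\mathbf I+\sigma u\mathbf A^H\mathbf Q_b\mathbf A)}.$$

*Proof.* The first bound follows from $U_b(\mathbf h)\le|\mathbf z_b^H\mathbf h|^2$, the exponential law, and $V\le L$.

For the second, put $\mathbf p=\mathbf A^H\mathbf z_b$ and $\mathbf G=\mathbf A^H\mathbf Q_b\mathbf A$. For $t\ge1$, the event $U_b>tu$ implies $|\mathbf p^H\boldsymbol\alpha|^2-u\boldsymbol\alpha^H\mathbf G\boldsymbol\alpha>tY$. By the exponential Markov inequality, its conditional probability is at most
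$$\frac{e^{-\sigma tY}}{\det(\mathbf I+\sigma u\mathbf G-\sigma\mathbf p\mathbf p^H)}\le\frac{e^{-\sigma tY}}{(1-\sigma V)\det(\mathbf I+\sigma u\mathbf G)}.$$
Integrate over $t\ge1$. ∎

**Lemma 5.** *Let $\mathbf B\succeq\mathbf 0$ be deterministic. Let $\mathbf A_l$ consist of the first $l$ columns of $\mathbf A$, and put $\Delta_l=\log\det(\mathbf I+\mathbf A_l^H\mathbf B\mathbf A_l)$. For $\nu,H\ge0$ and $l\le L$,*
$$\mathbb E\big[e^{\nu V-\Delta_L}\mathbf 1\{\Delta_L\le H\}\big]\le\exp\Big(\lambda(e^\nu-1)-\lambda\,\frac{\operatorname{tr}\mathbf B-H\|\mathbf B\|}{1+\|\mathbf B\|}\Big),\tag{7}$$
$$\mathbb Ee^{-\Delta_l}\le\Big(\frac{\operatorname{tr}(\mathbf I+\mathbf B)^{-1}+L}M\Big)^l.\tag{8}$$

*Proof.* Put $\mathbf B_i=\mathbf B^{1/2}(\mathbf I+\mathbf B^{1/2}\mathbf A_i\mathbf A_i^H\mathbf B^{1/2})^{-1}\mathbf B^{1/2}\preceq\mathbf B$ and $d_i=\mathbf a_i^H\mathbf B_{i-1}\mathbf a_i$. The rank-one update formulas give $\Delta_i-\Delta_{i-1}=\log(1+d_i)$ and
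$$\operatorname{tr}\mathbf B_{i-1}-\operatorname{tr}\mathbf B_i=\frac{\mathbf a_i^H\mathbf B_{i-1}^2\mathbf a_i}{1+d_i}\le\|\mathbf B\|\log(1+d_i).$$
So $\Delta_{i-1}\le H$ implies $\mathbb E[d_i\mid\mathbf A_{i-1}]\ge(\operatorname{tr}\mathbf B-H\|\mathbf B\|)/M$. Moreover,
$$\frac{e^{\nu\xi_i}}{1+d_i}\le1+(e^\nu-1)\xi_i-\frac{d_i}{1+\|\mathbf B\|}.$$
Since $\Delta_i$ is nondecreasing, successive conditioning proves (7).

Next, $(1+d_i)^{-1}\le\mathbf a_i^H(\mathbf I+\mathbf B_{i-1})^{-1}\mathbf a_i$ by Jensen's inequality. The conditional mean of the right side is $\operatorname{tr}(\mathbf I+\mathbf B_{i-1})^{-1}/M$. Apply (6) with $\phi(t)=t/(1+t)$ and $k=L$, and condition successively to get (8). ∎

## Appendix B: Proof of Theorem 3

The hypotheses give $T\to\infty$ and $J/L=x/T\to0$. So eventually $J=1+T/\eta\sim T/\eta$. Also $K\le e^{T+\eta}=e^{(1+o(1))T}$.

*Achievability.* Fix $\epsilon\in(0,1)$. Take $j=\lfloor T/(2\eta)\rfloor$ and $y=(1-\epsilon)x/(4(1+P))$. Since $x$ is bounded, we can fix $\delta>0$ with $\delta(1+yP)\le\epsilon/2$. In Lemma 3 we then have $\rho(1+P)L\le(1-\epsilon/2+o(1))T/2$.

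Once $\eta\delta\ge1$, (3) gives $\Pr\{N\ge j\}\ge e^{-T/2}$. Therefore $K\Pr\{\mathrm{SINR}_b\ge Py\}\to\infty$, and $\mathcal R_D\ge(1-o(1))M\log(1+Py)$. Let $\epsilon\downarrow0$.

*Converse.* Fix $\epsilon>0$. Constants may now depend on $\epsilon$ and $P$. We have $Mx=JT/\lambda$, $J\to\infty$ and $J/\lambda\ge(e^\eta-1)/\eta\to\infty$. Hence we can choose $n$ with
$$T\max\{1,1/\lambda\}\ll n\ll Mx.$$
Let $q_i$ be the eigenvalues of $\mathbf Q$, and set
$$\tilde P=\sum_i\min\{q_i,1/n\}\le P,\qquad y=\frac{(1+\epsilon)^4x}{4(1+\tilde P)}.$$
For $q>1/n$ we have $\log(1+uq)\le\log(1+u/n)+nq$. Concavity therefore gives
$$\log\det(\mathbf I+u\mathbf Q)\le M\log(1+y\tilde P)+nP\le M\log\Big(1+\frac{(1+\epsilon)^4Px}{4(1+P)}\Big)+o(Mx).$$
By (5), it remains to prove that $K\,\mathbb E\mathcal E\to0$.

Put $v_i=(1+\epsilon)^iT/(8(1+P)\eta)$. Fix $i_0$, independent of $M$, with $v_{i_0}\ge3T/\eta$. We split according to the value of $V$.

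*The range $V>v_{i_0}$.* Here we use $\mathcal E\le V/Y$. By Lemma 2, the contribution to $K\,\mathbb E\mathcal E$ is at most $J/Y=O(1/T)$.

*The range $V\le v_0$.* Here $Y/V\ge2T$, so $\mathcal E\le e^{-2T}=o(1/K)$.

*The range $v_{i-1}<V\le v_i$, for $1\le i\le i_0$.* Take $\sigma=1/v_{i+1}$. Then $\sigma Y=\Theta(T)$ and $1-\sigma V\ge\epsilon/(1+\epsilon)$. Obtain $\tilde{\mathbf Q}_b\preceq\mathbf Q_b$ by truncating the eigenvalues of $\mathbf Q_b$ at $1/n$. By (6), $\operatorname{tr}\tilde{\mathbf Q}_b\ge\tilde P-2/n$. For $\mathbf B=\sigma u\tilde{\mathbf Q}_b$, the choice of $n$ gives
$$\|\mathbf B\|=o(1),\qquad\lambda\|\mathbf B\|=o(1),\qquad\lambda\operatorname{tr}\mathbf B\ge\sigma Y\tilde P-o(T).$$
By Lemma 4, $\mathcal E=O(e^{-\sigma Y-\Delta_L})$ in this range. The part with $\Delta_L>2T$ contributes $O(e^{-2T})$ to $\mathbb E\mathcal E$.

For the rest, use $1\le e^{\nu(V-v_{i-1})}$ and apply (7) with $H=2T$ and $\nu=\eta-\log\eta$. Here $\nu\sim\eta$ and $\lambda(e^\nu-1)\le T/\eta=o(T)$. The contribution to $\mathbb E\mathcal E$ is at most
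$$\exp\Big(-\frac{(1+\tilde P)Y}{v_{i+1}}-\nu v_{i-1}+o(T)\Big).$$
By the arithmetic–geometric mean inequality,
$$\frac{(1+\tilde P)Y}{v_{i+1}}+\nu v_{i-1}\ge\frac{2\sqrt{(1+\tilde P)Y\nu}}{1+\epsilon}\ge(1+\epsilon)T\sqrt{\nu/\eta}.$$
This contribution is therefore $o(1/K)$. Summing over the finitely many ranges and letting $\epsilon\downarrow0$ proves the converse.

*The special case.* Put $m=M^2/L\to\infty$. Since $L\gg\log M$, we have $\log K\gg\log m\ge\log(1/\lambda)$, and so $T\sim\log K$. Then $T/\lambda\sim a\sqrt{m\log m}$ and $\eta\sim\frac12\log m$. It follows that $T/\eta\to\infty$ and $T/\eta=o(L)$. Hence $x\to2a^2$. ∎

## Appendix C: Proof of Theorem 4

Let $r^*$ be the claimed limit of $\mathcal R^*/M$. It is finite because $\Psi(g)\ge\mathbb Eg/P$. Note that $L/M\to0$ and $\log(KM^{-j})/L\to c_j$.

*Converse.* Fix $r>r^*$ and numbers $r^*/r<s<s'<1$. Let $f$ be $M$ times a uniformly chosen eigenvalue of $\mathbf Q$, so that $\mathbb Ef\le P$. Choose $y$ by
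$$\tfrac1M\log\det(\mathbf I+u\mathbf Q)=\mathbb E\log(1+yf)=r.\tag{9}$$
By Jensen's inequality, $y\ge y_0:=(e^r-1)/P$.

Let $j_0$ be the largest $j$ with $c_j\ge0$. For $1\le j\le j_0$, the variable $g=syf/j$ satisfies $\mathbb E\log(1+jg)\ge sr>r^*$. Hence $\Psi(g)\ge c_j$, which is also trivially true if $c_j=0$. Since $\mathbb Eg/P\le sy/j$,
$$e^{-sy/j}\,\mathbb E(1+syf/j)^{-1}\le e^{-c_j}.\tag{10}$$

Choose $\epsilon>0$ with $s'(1+\epsilon)<1$ and $y_0/\epsilon>c$. Call path $i$ *strong* if $\xi_i>\epsilon/L$. This has probability at most $L/(\epsilon M)$. If exactly $j$ paths are strong, then $V\le j+\epsilon$. We bound the contributions to $K\,\mathbb E\mathcal E$ using Lemma 4.

The event that no path is strong contributes at most $(K\lambda/Y)e^{-Y/\epsilon}\le(K/(My_0))e^{-y_0L/\epsilon}$, which tends to zero.

The event that more than $j_0$ paths are strong contributes at most $K(L^2/(\epsilon M))^{j_0+1}/y_0$. This tends to zero because $c_{j_0+1}<0$.

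For exactly $j\in\{1,\dots,j_0\}$ strong paths, take $\sigma=s'/j$, so that $\sigma V\le s'(1+\epsilon)<1$. Sum over the possible sets of strong paths. Deleting these paths from the determinant in Lemma 4 can only decrease it, and the remaining paths are independent of them. Apply (8) with $\mathbf B=\sigma u\mathbf Q_b$, followed by (6). Up to a constant factor, the contribution is at most
$$K\Big(\frac{L^2}{\epsilon M}\Big)^je^{-s'yL/j}\Big(\mathbb E\frac1{1+syf/j}+\frac{L+2}M\Big)^{L-j}.$$
By (10), this is at most
$$e^{(c_j+o(1))L}\,e^{-(s'-s)y_0L/j}\,(e^{-c_j}+o(1))^{L-j}\to0.$$

Thus (5) gives $\limsup\mathcal R^*/M\le r$, and we let $r\downarrow r^*$. For RDB we have $f\equiv P$, so only constant $g$ occur. The same argument then gives the stated upper limit for $\mathcal R_D/M$.

*Achievability.* Fix $j$ with $c_j>0$, a nonzero $g$ with $\Psi(g)\le c_j$, and $s\in(0,1)$. Put $f=Pg/\mathbb Eg$ and $\bar f=\max f$. For each value that $f$ takes with probability $p$, give that value of $f_b$ to $\lfloor pM\rfloor$ consecutive beams. Switch off the remaining beams. The power constraint then holds.

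We have $\sum_b|\mathbf w_b^H\mathbf a(\theta)|^2=1$. By (2), the beams at distance at least $d$ from $\theta$ contribute at most $1/(Md^2)$ to this sum. Hence $\varphi(\theta)$ converges in distribution to $f$ when $\theta$ is uniform.

Put $\rho=s\,\mathbb Eg/P$, so that $\rho f=sg$. For fixed $\delta\in(0,1)$, this $\rho$ corresponds in Lemma 3 to $y=\rho j(1-\delta)/(1+\rho j\delta\bar f)$. Require the first $j$ paths to lie within $\delta/M$ of $\vartheta_b$. Uniformly in $b$,
$$K\Pr\{\mathrm{SINR}_b\ge f_by\}\ge\frac K2\Big(\frac\delta{M(1+\rho\bar f)}\Big)^je^{-\rho L}\Big(\mathbb E\frac1{1+\rho\varphi(\theta)}\Big)^{L-j}=e^{(c_j-\Psi(sg)+o(1))L}.$$
This tends to infinity because $\Psi(sg)<\Psi(g)\le c_j$. So $\liminf\mathcal R/M\ge\mathbb E\log(1+yf)$. Letting $\delta\downarrow0$ and $s\uparrow1$ gives $\mathbb E\log(1+jg)$. For constant $g$, this construction is RDB. ∎

## Appendix D: Proof of Theorem 5

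(a) Fix $s>0$ and $t_0>0$. Write $\theta_i=\vartheta_b+2t_i/M$, where $t_i$ is uniform on $[-M/2,M/2]$. Two or more of the $t_i$ lie in $[-t_0,t_0]$ with probability $O(M^{-2})$.

If none lies there, then $V\le L/(4t_0^2)$ by (2), where $V$ is defined using $\mathbf w_b$. Ignoring interference and using $\mathbb EV=L/M$, this case contributes at most
$$L\sup_{0<v\le L/(4t_0^2)}v^{-1}e^{-sL/(Pv)}$$
to $M\Pr\{\mathrm{SINR}_b>s\}$. This bound does not depend on $M$ and tends to zero as $t_0\to\infty$.

Now fix $t_1=t\in[-t_0,t_0]$. By (2), the other steering vectors become orthogonal in probability to each other, to $\mathbf a_1$ and to $\mathbf w_b$. With $\xi=\operatorname{sinc}^2t$, the SINR converges in probability to
$$\frac{\xi|\alpha_1|^2}{L/P+(1-\xi)|\alpha_1|^2+\sum_{i\ge2}|\alpha_i|^2}.$$
This exceeds $s$ with probability $e^{-L\rho_s(t)/P}(1+\rho_s(t))^{1-L}$ if $(1+s)\xi>s$, and with probability zero otherwise.

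Integrate over $t$, sum over the $L$ choices of path, and let $t_0\to\infty$. This gives $M\Pr\{\mathrm{SINR}_b>s\}\to\Gamma(s)$. The probability that some user exceeds $s$ therefore tends to $1-e^{-c\Gamma(s)}$. It is at most $\min\{1,KP/(Ms)\}$, so dominated convergence proves (a).

(b) Fix $\epsilon\in(0,1)$. We use the matrix Chernoff bound [9, Theorem 1.1] in the following form. Suppose a sum of independent positive semidefinite $M\times M$ matrices, each of norm at most one, has mean $\lambda\mathbf I$. Then its spectrum lies in $[(1-\epsilon)\lambda,(1+\epsilon)\lambda]$, except with probability at most $2Me^{-\epsilon^2\lambda/3}$. Apply this to $\mathbf A\mathbf A^H$. Since $\lambda\gg M$, the exceptional probability is $o(1/K)$.

Outside the exceptional event, the density of $\mathbf h$ given $\mathbf A$ is at least $(\frac{1-\epsilon}{1+\epsilon})^M$ times the $\mathcal{CN}(\mathbf 0,(1-\epsilon)\mathbf I)$ density. Under the latter law, as in [5],
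$$\Pr\{\mathrm{SINR}_b>s\}=e^{-sM/((1-\epsilon)P)}(1+s)^{1-M}.$$
For $s<g$ and small $\epsilon$, we therefore have $K\Pr\{\mathrm{SINR}_b>s\}\to\infty$ under the true law. This proves achievability.

For the converse, fix $r>\log(1+g)$ and choose $y$ by (9). Then $y\ge y_0=(e^r-1)/P$ and $y_0+r>c$. On the exceptional event, use $\mathcal E\le1/y_0$. Outside it, take $\sigma=(1-\epsilon)/\lambda$, so that $\sigma V\le1-\epsilon^2$. By concavity and (6),
$$\det(\mathbf I+\sigma u\mathbf A^H\mathbf Q_b\mathbf A)\ge\det(\mathbf I+(1-\epsilon)^2u\mathbf Q_b)\ge\frac{e^{(1-\epsilon)^2Mr}}{(1+uP)^2}.$$
Lemma 4 gives $\mathcal E=O\big((1+MyP)^2e^{-(1-\epsilon)^2M(y+r)}\big)$. For small $\epsilon$ this is $o(1/K)$, uniformly in $y\ge y_0$. Now (5) completes the proof. ∎
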